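# Parabolic domains along non-degenerate characteristic directions with neutral directors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition, in every dimension, for a tangent to the identity germ to have a parabolic domain tangent to a given non-degenerate characteristic direction. Hakim's theory decides this question only when no director lies on the imaginary axis, or when one has negative real part. Our condition is that an explicit vector field, built from the leading homogeneous part of the germ, attracts an open set in real time. In particular, the terms of higher order play no role. We make the condition explicit when one director is neutral. We also show that it is not semi-algebraic, already for quadratic maps of $\mathbb C^3$.

## Introduction

This paper is concerned with the open sets attracted to a fixed point tangent to the identity. Let
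$$f(z)=z+H(z)+O(|z|^{k+2})$$
be a holomorphic germ at $0\in\mathbb C^d$, where $H\neq0$ is homogeneous of degree $k+1\ge2$. When $d=1$, the Leau–Fatou theorem always provides attracting petals. When $d\ge2$, an orbit that tends to $0$ with a limit tangent does so along a *characteristic direction* $[v]$, that is, $H(v)=\lambda v$. If $\lambda\neq0$ the direction is *non-degenerate*, and Écalle [Éca85] and Hakim [Hak98] constructed parabolic curves tangent to it.

To decide whether an open set is attracted, Hakim attached to such a direction $d-1$ complex numbers, its *directors*. If they all have positive real part, then $f$ has a parabolic domain tangent to $[v]$. If one of them has negative real part, it has none (see [Hak97, AR14]). This leaves the following question.

> *When does $f$ have a parabolic domain tangent to $[v]$, if some directors are neutral, that is, have zero real part?*

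In dimension two the neutral case has been studied by Vivas [Viv12], Lapan [Lap13] and Rong [Ron14]. In higher dimension there are sufficient conditions, due to Rivi [Riv98], and a description of the orbits asymptotic to a formal invariant curve, due to López-Hernanz, Ribón, Sanz Sánchez and Vivas [LRSV20]. We know of no necessary and sufficient condition for $d\ge3$. Surveys of the subject can be found in [Aba11, Lóp26].

To state our answer, take linear coordinates $(z_0,z')\in\mathbb C\times\mathbb C^{d-1}$ with $v=(1,0)$, and write $H=(H_0,H')$. The *reduced vector field* of $f$ at $[v]$ is the germ at $0\in\mathbb C^{d-1}$
$$Y=-\frac{H'(1,y)-y\,H_0(1,y)}{k\,H_0(1,y)}\cdot\partial_y. \tag{1}$$
It vanishes at $0$, and the directors are the eigenvalues of $-DY(0)$. We say that a vector field *has a basin* if its real trajectories through the points of some non-empty open set tend to $0$ in positive time.

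**Theorem A.** *Let $[v]$ be a non-degenerate characteristic direction of a tangent to the identity germ $f:(\mathbb C^d,0)\to(\mathbb C^d,0)$. The following are equivalent.*

1. *There is a non-empty open set $U$ whose orbits converge to $0$ tangent to $[v]$.*
2. *The germ $f$ has a parabolic domain tangent to $[v]$.*
3. *The reduced vector field $Y$ has a basin.*

*Moreover, every $U$ as in (1) has a non-empty open subset that some iterate of $f$ sends into a parabolic domain tangent to $[v]$.*

Thus the answer depends only on $H$, whatever resonances or small divisors occur among the directors. The last assertion excludes wandering Fatou components along non-degenerate directions (see §4.4).

Hakim's two conditions correspond to the cases where the linear part of $Y$ suffices to decide (3). Our second result concerns the remaining cases.

**Theorem B.** *Let $f$ and $[v]$ be as in Theorem A.*

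1. *Suppose that exactly one director $\alpha$, counted with multiplicity, is neutral, and that the others have positive real part. Then $f$ has a parabolic domain tangent to $[v]$ if and only if $\alpha=0$ and $[v]$ is an isolated characteristic direction.*
2. *Suppose that $d=3$ and that both directors are neutral and non-zero. If $f$ has a parabolic domain tangent to $[v]$, then their ratio is a negative rational number.*
3. *Let $\theta>0$, put $\ell=z_0-z_1$, and suppose that*
$$H=\Big(-z_0\ell,\ \ z_1\big((i-1)\ell+z_2\big),\ \ z_2\big(-(1+i\theta)\ell+z_2\big)\Big). \tag{2}$$
*Then $f$ has a parabolic domain tangent to $[1:0:0]$ when $\theta$ is an integer, and has none when $\theta$ is irrational.*

By (3), no finite system of real polynomial equations and inequalities on $H$ can replace the condition of Theorem A. Moreover, every polynomial vector field vanishing at $0$ is a reduced vector field (see §4.4). So the question in dimension $d$ is as hard as the existence of basins for polynomial vector fields in dimension $d-1$. We do not claim to solve the latter problem in general.

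We deduce Theorem A from a statement about a larger class of germs, which we call *Fuchsian corners* (Theorem 3.3). It contains the lift of $f$ to the blow-up of the origin. It also contains the corners of the flower theorems of López-Hernanz and Rosas [LR] and of Morvan [Mor26], but individual eigenvalues are now allowed to be zero or purely imaginary.

The proof rests on one observation. Near a Fuchsian corner, the $n$-th step of an orbit has size about $1/n$, so the orbit behaves like an Euler scheme for a vector field in the time $\log n$. This point of view is familiar from stochastic approximation [BH96]. As in [BCL08], we work with the infinitesimal generator of $f$, here truncated at a high order along the fixed divisor. A Lyapunov–Perron argument, similar to the one in [Hak98], conjugates $f$ on its whole stable set to the flow of this truncation. A holomorphic change of time and the center manifold reduction then lead to $Y$. The comparison of $f$ with a flow is in the spirit of [AT11], from which we borrow the word "Fuchsian". The basins in Theorem B(3) come from a resonance, as in [BZ13].

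Section 1 collects the facts on basins of vector fields that we need. In Section 2 we define Fuchsian corners and approximate them by flows. Section 3 contains the shadowing argument and the proof of Theorem A. In Section 4 we study neutral directors and prove Theorem B.

## 1. Background

### 1.1. Parabolic domains and basins

We use the maximum norm on $\mathbb C^d$, and denote by $\Delta_\rho$ the open polydisc of radius $\rho$. Germs of maps are represented by injective maps.

**Definition 1.1.** An orbit of $f$ converges to $0$ *tangent to* $[v]$ if $f^n(z)\to0$, $f^n(z)\ne0$, and $[f^n(z)]\to[v]$ in $\mathbb P^{d-1}$. A *parabolic domain* is a connected open set $\Omega$ such that $0\in\partial\Omega$, $f(\Omega)\subset\Omega$, and $f^n\to0$ uniformly on compact subsets of $\Omega$. It is *tangent to* $[v]$ if all its orbits are.

A *trajectory* of a holomorphic vector field always means a solution in real, non-negative time. The next lemma shows that having a basin depends only on the germ.

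**Lemma 1.2.** *Let $U$ be a non-empty open set whose orbits under a local biholomorphism, or whose trajectories under a vector field, tend to $0$. For every $\rho>0$ there are a non-empty connected open set $U_0\subset U$ and a time $N$ such that the image of $U_0$ at every time $\ge N$ lies in $\Delta_\rho$.*

*Proof.* For $N\in\mathbb N$, let $E_N$ be the set of points of $U$ whose images at all times $\ge N$ lie in $\overline\Delta_{\rho/2}$. These sets are closed in $U$ and cover it. By Baire's theorem, one of them contains a ball. $\square$

The image of $U_0$ at time $N$ is open. The same proof applies to orbits tangent to $[v]$, with $\Delta_\rho$ replaced by a neighbourhood of $[v]$ in the blow-up of the origin.

### 1.2. Center manifolds

We use the reduction principle of Shoshitaishvili and Palis–Takens.

**Theorem 1.3** ([Sho75, PT77]). *Let $Z$ be a smooth real vector field vanishing at $0$, and let $W$ be a local center manifold of class $C^2$. Suppose that $DZ(0)$ has $n_-$ eigenvalues with negative real part and $n_+$ with positive real part. Then $Z$ is locally topologically equivalent to the product of $Z|_W$, of $\dot p=-p$ on $\mathbb R^{n_-}$, and of $\dot q=q$ on $\mathbb R^{n_+}$.*

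Consequently, $Z$ has a basin if and only if $n_+=0$ and $Z|_W$ has a basin in $W$. The last condition holds trivially when $W$ is a point.

**Corollary 1.4.** *Let $Z$ be a holomorphic vector field vanishing at $0$ and tangent to a smooth hypersurface $D\ni0$. Suppose that the eigenvalue of $DZ(0)$ on the normal space to $D$ has negative real part. Then $Z$ has a basin if and only if $Z|_D$ has one.*

*Proof.* The two vector fields have the same center subspace and the same number $n_+$. Hence a center manifold of $Z|_D$ is also a center manifold of $Z$. Apply Theorem 1.3 to both. $\square$

## 2. Fuchsian corners

### 2.1. Definition

Fix $r\ge1$, $m\ge0$ and positive integers $a_1,\dots,a_r$. We write $z=(x,y)\in\mathbb C^r\times\mathbb C^m$, and set
$$u=x_1^{a_1}\cdots x_r^{a_r},\qquad |a|=a_1+\dots+a_r .$$

**Definition 2.1.** A germ $f$ is a *Fuchsian corner* if
$$x_j\circ f=x_j(1+uA_j),\qquad y\circ f=y+uB,$$
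where $A_j$ and $B$ are holomorphic, $B(0)=0$, and $\sum_j a_jA_j(0)\neq0$. Its *reduced vector field* is
$$\xi=-\frac{\sum_j x_jA_j\,\partial_{x_j}+B\cdot\partial_y}{\sum_j a_jA_j}.$$

The divisor $\{u=0\}$ is fixed pointwise by $f$. We have $\xi(0)=0$ and $\xi(u)=-u$. Multiplying $x_1$ by a constant does not change $\xi$, so we may and will assume that
$$\textstyle\sum_j a_jA_j(0)=-1.$$

Then $1/(u\circ f)=1/u-\sum_j a_jA_j+O(u)$. On a small polydisc we therefore have
$$\left|\frac1{u\circ f}-\frac1u-1\right|\le\frac1{10}. \tag{3}$$
For $\rho,\vartheta>0$ we put
$$K_{\rho,\vartheta}(f)=\{z:\ u(z)\ne0,\ |\arg u(z)|<\vartheta,\ f^n(z)\in\Delta_\rho\text{ for all }n\ge0\}.$$

**Lemma 2.2.** *Let $\rho$ be small and $\frac14\le\vartheta\le1$. The set $K_{\rho,\vartheta}(f)$ is forward invariant, and its points satisfy*
$$|u(f^n(z))|\le\frac2{T+n},\qquad\text{where } T=\frac1{|u(z)|}. \tag{4}$$
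*Every orbit that tends to $0$, other than $0$ itself, eventually enters $K_{\rho,\vartheta}(f)$.*

*Proof.* The convex cone $\{|\arg\tau|<\vartheta\}$ contains the closed disc of center $1$ and radius $1/10$. This and (3) give the invariance. Since $\cos1>1/2$, they also give
$$\operatorname{Re}\frac1{u(f^n(z))}\ge\frac T2+\frac{9n}{10},$$
which implies (4).

A non-trivial orbit tending to $0$ avoids the fixed divisor. Along it the increments of $1/u$ tend to $1$, so $n\,u(f^n(z))\to1$. This proves the last assertion. $\square$

### 2.2. Logarithmic coordinates

On $\{u\ne0\}$ we use the coordinates $\zeta=(w,y)$, where $x_j=e^{w_j}$. The preimage $\widetilde\Delta_\rho$ of $\Delta_\rho$ in these coordinates is convex. We denote by $\delta$ the distance on $\{u\neq0\}$ induced by the maximum norm in $\zeta$.

The germ $f$ lifts to $\zeta\mapsto\zeta+F(\zeta)$, where
$$F=uV,\qquad V=\big(u^{-1}\log(1+uA_1),\dots,u^{-1}\log(1+uA_r),\,B\big).$$
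The map $V$ is holomorphic in $z$ near $0$. The derivations $\partial_{w_j}=x_j\partial_{x_j}$ and $\partial_{y_j}$ preserve each ideal $(u^l)$. Hence there is an integer $L\ge1$ such that near $0$
$$\|D_\zeta F\|\le(L-1)|u| .$$
We fix $L$, and set $\kappa=16L$.

### 2.3. Approximation by a flow

**Lemma 2.3.** *There is a holomorphic vector field*
$$X=u\Big(\sum_j x_jW_j\,\partial_{x_j}+W'\cdot\partial_y\Big),\qquad W=(W_1,\dots,W_r,W')\equiv V \pmod u,$$
*whose time-one map $g$ lifts to $\zeta\mapsto\zeta+G(\zeta)$ with $F-G\in(u^{\kappa+2})$.*

*Proof.* For any $W$, the derivation $X$ sends $(u^l)$ into $(u^{l+1})$. Near $0$ its time-one map is given by the convergent Lie series
$$G=\sum_{l\ge1}\frac1{l!}X^{l-1}(uW).$$
For $W=V$ this gives $F-G\in(u^2)$.

Suppose that $F-G=u^jR$ with $j\ge2$, and replace $W$ by $W+u^{j-1}R$. The first term of the series changes by $u^jR$, and each of the other terms changes by an element of $(u^{j+1})$. Hence the new difference $F-G$ lies in $(u^{j+1})$. We stop after finitely many steps. $\square$

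The map $g$ is a normalized Fuchsian corner with the same monomial $u$. Put
$$\gamma=-\sum_j a_jW_j,\qquad \eta=\frac X{u\gamma}.$$
Then $\gamma(0)=1$, $\eta(0)=0$ and $\eta(u)=-u$.

**Lemma 2.4.** *The vector field $\eta$ has a basin if and only if $\xi$ has one.*

*Proof.* Since $\sum_j a_jA_j(0)=-1$, there is an index $j$ with $\operatorname{Re}A_j(0)<0$. Both vector fields are tangent to $D=\{x_j=0\}$, with normal eigenvalue $A_j(0)$. They agree on $D$, because $W\equiv(A_1,\dots,A_r,B)$ modulo $u$. Apply Corollary 1.4 to each of them. $\square$

From now on $\varepsilon>0$ is so small that, on $\Delta_{2\varepsilon}$, the maps $f$ and $g$ are injective and satisfy (3), and
$$\|D_\zeta F\|,\ \|D_\zeta G\|\le L|u|,\qquad |F-G|\le C_0|u|^{\kappa+2},\qquad|\gamma-1|\le\tfrac1{10}, \tag{5}$$
for some constant $C_0$. We will decrease $\varepsilon$ finitely many more times.

## 3. Stable sets

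### 3.1. Shadowing

The following statement is symmetric in $f$ and $g$. It requires no assumption on the eigenvalues of $\xi$.

**Proposition 3.1.** *Let $(f_1,f_2)$ be $(f,g)$ or $(g,f)$. If $\varepsilon$ is small, there is a map $h:K_{\varepsilon,1}(f_1)\to\Delta_{2\varepsilon}$ with the following properties.*

(a) *For all $n\ge0$ we have*
$$\delta\big(f_1^n(z),f_2^n(h(z))\big)\le(T+n)^{-\kappa},\qquad T=1/|u(z)|.$$
*In particular, $h(K_{\rho,\vartheta}(f_1))\subset K_{2\rho,\vartheta+1/10}(f_2)$ for $\rho\le\varepsilon$ and $\vartheta\le1$, and one of the two orbits tends to $0$ if and only if the other does.*

(b) *We have $h\circ f_1=f_2\circ h$.*

(c) *The map $h$ is continuous and injective. On the interior of its domain it is holomorphic, hence open.*

(d) *If $h'$ is the map associated with $(f_2,f_1)$, then $h'(h(z))=z$ whenever the left-hand side is defined.*

*Proof.* Denote the lifts of $f_1$ and $f_2$ by $\mathrm{id}+F_1$ and $\mathrm{id}+F_2$. Every $z\in K_{\rho,1}(f_1)$ with $\rho\le\varepsilon$ satisfies $T>1/\rho$. So for $\varepsilon$ small we have
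$$T\ge\kappa,\qquad T^{-\kappa}\le\rho,\qquad |a|\,T^{-\kappa}\le\tfrac1{10}.$$
Comparison with an integral then gives
$$\sum_{j\ge n}(T+j)^{-\kappa-1}\le\frac2\kappa\,(T+n)^{-\kappa}. \tag{6}$$

*Step 1: existence.* Let $(\zeta_n)$ be a lift of the $f_1$-orbit of $z$. Let $\mathcal B$ be the closed unit ball of the space of sequences $e=(e_n)$ with the norm
$$\|e\|=\sup_n\,(T+n)^\kappa|e_n|.$$
For $e\in\mathcal B$, the point $\zeta_n+e_n$ lies in $\widetilde\Delta_{2\rho}$. By (4), at that point we have
$$|u|\le 2e^{1/10}/(T+n)\le 3/(T+n).$$
Define
$$(\mathcal Te)_n=-\sum_{j\ge n}\big(F_2(\zeta_j+e_j)-F_1(\zeta_j)\big).$$
By (5), (6) and the convexity of $\mathcal B$,
$$\|\mathcal Te-\mathcal Te'\|\le\frac{8L}\kappa\|e-e'\|=\frac12\|e-e'\|,\qquad\|\mathcal T0\|\le\frac{2^{\kappa+3}C_0}{\kappa T}.$$
The last quantity is at most $1/2$ for $\varepsilon$ small. Hence $\mathcal T$ is a contraction of $\mathcal B$.

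Its fixed point satisfies $e_{n+1}-e_n=F_2(\zeta_n+e_n)-F_1(\zeta_n)$. This says that $(\zeta_n+e_n)$ is an orbit of $\mathrm{id}+F_2$. We let $h(z)$ be the point with coordinates $\zeta_0+e_0$. It does not depend on the lift, and (a) holds.

Each term of each iterate $\mathcal T^l0$ is the sum of a uniformly convergent series. By induction on $l$, it is continuous in $z$, and holomorphic on the interior of $K_{\varepsilon,1}(f_1)$. Since $|(\mathcal T^l0)_0-e_0|\le2^{-l}$, the same holds for $h$.

*Step 2: uniqueness.* Consider two orbits of the same map $f_i$, contained in $\Delta_{2\varepsilon}\setminus\{u=0\}$. Suppose that their distance is $O(n^{-\kappa})$ and that $|u|\le3/n$ along one of them. We claim that they coincide.

Choose lifts whose difference $d_n$ realizes the distance for large $n$. For such $n$ we have $|u|\le4/n$ on the segment joining the two points. Therefore
$$|d_{n+1}-d_n|\le4L|d_n|/n.$$
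Put $D_n=\sup_{j\ge n}j^\kappa|d_j|$, which is finite. Since $d_j\to0$, summing as in (6) gives $D_n\le D_n/2$ for large $n$. So the two orbits eventually coincide. The claim follows from the injectivity of $f_i$.

*Step 3: conclusion.* The $f_2$-orbits of $h(f_1(z))$ and of $f_2(h(z))$ are both within $O(n^{-\kappa})$ of $f_1^{n+1}(z)$. Step 2 gives (b). If $h(z)=h(z')$, the $f_1$-orbits of $z$ and $z'$ are within $O(n^{-\kappa})$ of each other, so $z=z'$. This completes (c). The same argument, applied to $z$ and $h'(h(z))$, gives (d). $\square$

By Lemma 2.2, every non-trivial orbit of $f$ or $g$ that tends to $0$ eventually enters the domain of the corresponding map $h$. Thus Proposition 3.1 conjugates $f$ and $g$ on their entire stable sets, up to discarding finitely many points of each orbit.

### 3.2. Change of time

Let $\varphi_t$ be the real flow of $X$, and let $\Phi_\sigma$ be the local complex flow of $\eta$. Note that $u\circ\Phi_\sigma=e^{-\sigma}u$.

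Choose $M$ with $|\eta(z)|\le M|z|$ on $\Delta_{2\varepsilon}$, and put $C=e^{\pi M}$. By Grönwall's inequality, $\Phi_\sigma(z)$ is defined for $|\sigma|\le\pi$ and $|z|<\varepsilon/C$, and
$$C^{-1}|z|\le|\Phi_\sigma(z)|\le C|z|. \tag{7}$$

The factor $u\gamma$ relating $X$ to $\eta$ is not real, so the two vector fields have different trajectories. The next lemma shows that they differ only by a bounded imaginary time.

**Lemma 3.2.** *Let $\rho\le\varepsilon/(2C^2)$, and let $z$ satisfy $u(z)\ne0$ and $|\arg u(z)|<\vartheta$, with $\frac14\le\vartheta\le1$. Suppose that one of the trajectories $(\varphi_t(z))_{t\ge0}$ and $(\Phi_s(z))_{s\ge0}$ stays in $\Delta_\rho$. Then:*

- *the other one is defined for all positive times and stays in $\Delta_{C\rho}$;*
- *one of them tends to $0$ if and only if the other does;*
- *$|\arg u(\varphi_t(z))|<\vartheta$ for all $t\ge0$.*

*Proof.* Consider an interval of times on which $\varphi_t(z)\in\Delta_{\varepsilon/C}$, and put $\tau(t)=1/u(\varphi_t(z))$. Then $\tau'=\gamma(\varphi_t(z))$. By (5), $\tau$ stays in the cone $\{|\arg\tau|<\vartheta\}$, and $\operatorname{Re}\tau(t)\ge9t/10$.

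Let $\sigma(t)=\log(\tau(t)/\tau(0))$, with $\sigma(0)=0$. We have $|\operatorname{Im}\sigma|<2$. The derivative $\sigma'=\gamma/\tau$ has positive real part. Moreover $X=\sigma'\eta$ along the trajectory.

The flow $\Phi$ preserves $\eta$. Hence the path
$$c(t)=\Phi_{-i\operatorname{Im}\sigma(t)}(\varphi_t(z))$$
satisfies $c(0)=z$ and $c'=(\operatorname{Re}\sigma')\,\eta(c)$. So $c(t)=\Phi_{\operatorname{Re}\sigma(t)}(z)$, and (7) gives
$$C^{-1}|\varphi_t(z)|\le|\Phi_{\operatorname{Re}\sigma(t)}(z)|\le C|\varphi_t(z)|. \tag{8}$$

If the trajectory of $X$ stays in $\Delta_\rho$, then (8) holds for all $t\geq 0$. If the trajectory of $\eta$ stays in $\Delta_\rho$, then (8) gives $|\varphi_t(z)|<C\rho\le\varepsilon/(2C)$. So $\varphi_t(z)$ cannot leave $\Delta_{\varepsilon/C}$, and again (8) holds for all $t\ge0$. In both cases $\operatorname{Re}\sigma$ increases from $0$ to $+\infty$, and the lemma follows. $\square$

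### 3.3. The criterion for corners

**Theorem 3.3.** *Let $f$ be a Fuchsian corner with reduced vector field $\xi$. The following are equivalent.*

1. *There is a non-empty open set $U$ whose orbits tend to $0$.*
2. *The germ $f$ has a parabolic domain contained in $\{u\ne0\}$.*
3. *The vector field $\xi$ has a basin.*

*Moreover, every $U$ as in (1) has a non-empty open subset that some iterate of $f$ sends into such a domain.*

*Proof.* Let $h$ and $h'$ be the maps of Proposition 3.1 for $(f,g)$ and $(g,f)$ respectively. The radius $\rho$ below is chosen sufficiently small.

We begin with a construction. Let $U'$ be a non-empty connected open set on which $u\neq0$ and $|\arg u|<1/2$. Suppose that the trajectories of $X$ through $U'$ stay in $\Delta_{\varepsilon/(2C^2)}$ and tend to $0$. The set
$$\Omega'=\bigcup_{t\ge0}\varphi_t(U')$$
is open and connected, and $g(\Omega')\subset\Omega'$. By Lemma 3.2 it is contained in $K_{\varepsilon,1}(g)$. Put
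$$\Omega(U')=h'(\Omega').$$
By Proposition 3.1, this set is open, connected, contained in $\{u\ne0\}$, and forward invariant under $f$. Its orbits stay in $\Delta_{2\varepsilon}$ and tend to $0$. The convergence is locally uniform by Vitali's theorem. Hence $\Omega(U')$ is a parabolic domain.

$(3)\Rightarrow(2)$. By Lemma 2.4, $\eta$ has a basin. By Lemma 1.2, there is a non-empty open set $U_1$ whose $\eta$-trajectories stay in $\Delta_\rho$ and tend to $0$. Choose $z\in U_1$ with $u(z)\ne0$, and $\beta\in[-\pi,\pi]$ with $u(\Phi_{i\beta}(z))>0$.

The map $\Phi_{i\beta}$ commutes with the real flow of $\eta$. By (7), the $\eta$-trajectories through a small ball $U'$ around $\Phi_{i\beta}(z)$ stay in $\Delta_{C\rho}$ and tend to $0$. We may assume that $u\ne0$ and $|\arg u|<1/2$ on $U'$. By Lemma 3.2, the construction applies to $U'$.

$(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(3)$. By Lemmas 1.2 and 2.2, some iterate of $f$ sends a non-empty open subset of $U$ onto a connected open set $U_1\subset K_{\rho,1/4}(f)$. By Proposition 3.1, the set $U'=h(U_1)$ is open and connected, it lies in $K_{2\rho,1/2}(g)$, and its $g$-orbits tend to $0$.

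Near $0$ we have $|\varphi_t(z)|\le2|z|$ for $0\le t\le1$. Hence the trajectories of $X$ through $U'$ stay in $\Delta_{4\rho}$ and tend to $0$. By Lemma 3.2, $\eta$ has a basin. By Lemma 2.4, so does $\xi$.

Finally, the construction applies to this set $U'$, and $\Omega(U')$ contains $h'(h(U_1))=U_1$. This proves the last assertion. $\square$

### 3.4. Proof of Theorem A

Blow up the origin, and use the chart $z_0=x$, $z'=xy$, in which $[v]$ is the point $(0,0)$. The lift $\tilde f$ of $f$ is given by
$$
\begin{aligned}
x\circ\tilde f&=x\Big(1+x^k\big(H_0(1,y)+O(x)\big)\Big),\\
y\circ\tilde f&=y+x^k\big(H'(1,y)-yH_0(1,y)+O(x)\big).
\end{aligned}
$$
Since $[v]$ is characteristic and non-degenerate, we have $H'(1,0)=0$ and $H_0(1,0)\ne0$. Thus $\tilde f$ is a Fuchsian corner with $r=1$ and $u=x^k$.

Its reduced vector field $\xi$ is tangent to $\{x=0\}$, with normal eigenvalue $-1/k$. The restriction of $\xi$ to this hyperplane is the vector field $Y$ of (1). By Corollary 1.4, $\xi$ has a basin if and only if $Y$ has one.

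The blow-up is a biholomorphism outside the exceptional divisor. An orbit of $f$ converges to $0$ tangent to $[v]$ exactly when its lift tends to $(0,0)$. Theorem A now follows from Theorem 3.3. $\square$

## 4. Neutral directors

### 4.1. One neutral eigenvalue

**Proposition 4.1.** *Let $Z$ be a holomorphic vector field vanishing at $0$. Suppose that $DZ(0)$ has a simple eigenvalue $\lambda\in i\mathbb R$, and that its other eigenvalues have negative real part. Then $Z$ has a basin if and only if $\lambda=0$ and $0$ is an isolated zero of $Z$.*

*Proof.* By Theorem 1.3, it suffices to examine one center manifold.

Suppose that $\lambda\ne0$. No other eigenvalue is a positive multiple of $\lambda$. By the Briot–Bouquet theorem, $Z$ has a smooth invariant complex curve tangent to the eigenline of $\lambda$. This curve is a center manifold. On it $Z$ is holomorphically conjugate to $\lambda w\,\partial_w$, whose flow is a rotation. So there is no basin.

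Suppose that $\lambda=0$. Write $Z=Z_1\partial_w+Z_2\cdot\partial_q$, in coordinates $(w,q)$ that split the linear part. The equation $Z_2=0$ defines a smooth curve tangent to the $w$-axis. If the zero is not isolated, this curve consists of zeros. It is then a center manifold, and there is no basin.

Finally, suppose that $\lambda=0$ and that the zero is isolated. The invariance equation
$$Z_2(w,\hat c(w))=\hat c'(w)\,Z_1(w,\hat c(w))$$
has a formal solution $\hat c\in w^2\mathbb C[[w]]^{\dim q}$, because $\partial_qZ_2(0)$ is invertible. The series $Z_1(w,\hat c(w))$ is non-zero, since otherwise $Z$ would vanish on a formal curve. Write it as $bw^{p+1}+\cdots$, with $b\neq0$ and $p\ge1$.

A sufficiently smooth center manifold is a graph that agrees with $\hat c$ to any prescribed finite order [Car81, Chapter 2]. On such a manifold,
$$\dot w=bw^{p+1}+O(|w|^{p+2}).$$
The function $\tau=-1/(pbw^p)$ satisfies $\dot\tau=1+O(|w|)$. For $R$ large, the open set $\{\operatorname{Re}\tau>R\}$ is therefore attracted to $0$. $\square$

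### 4.2. Two neutral eigenvalues

We use a theorem of Pérez-Marco [PM95]: if a germ of $(\mathbb C,0)$ has multiplier $e^{2\pi i\omega}$ with $\omega\in\mathbb R\setminus\mathbb Q$, then no orbit other than $0$ tends to $0$. For the classical facts on planar singularities we refer to [IY08].

**Proposition 4.2.** *Let $Z$ be a holomorphic vector field on $(\mathbb C^2,0)$ with eigenvalues $i\theta_1$ and $i\theta_2$, where $\theta_1,\theta_2\in\mathbb R^*$. If $\theta_2/\theta_1$ is not a negative rational number, then $Z$ has no basin.*

*Proof.* Suppose that the ratio is positive. By the Poincaré–Dulac theorem, there is a holomorphic coordinate $y_1$ with $Z(y_1)=i\theta_jy_1$ for some $j$. Its modulus is constant along trajectories. So the trajectories tending to $0$ lie in $\{y_1=0\}$.

Suppose that the ratio is negative and irrational. Taking the two separatrices as axes, we write
$$Z=y_1b_1\,\partial_{y_1}+y_2b_2\,\partial_{y_2},\qquad b_j(0)=i\theta_j.$$
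On a small closed bidisc of radius $\rho$ we have $\operatorname{Re}(b_2/b_1)<0$, and $\operatorname{Im}b_1$ is bounded away from $0$.

Assume that a trajectory $(y_1(s),y_2(s))$ tends to $0$ outside the axes. Along the leaves of $Z$ we have $d\log y_2/d\log y_1=b_2/b_1$. Starting from the point of time $s$, with $s$ large, follow the leaf while $y_1$ moves radially outwards to the circle $|y_1|=\rho$. The modulus of $y_2$ decreases along this path. So the path exists, and it ends at a point
$$\big(\rho\,e^{i\arg y_1(s)},\ \beta(s)\big),\qquad 0<|\beta(s)|\le|y_2(s)|.$$

As $s$ varies, these endpoints describe a path in a leaf. Its first coordinate turns monotonically and indefinitely around the circle, because $\frac d{ds}\arg y_1=\operatorname{Im}b_1$. Hence the values of $\beta$ at the successive times when $y_1(s)>0$ form an orbit of the holonomy of $\{y_2=0\}$, or of its inverse.

This orbit tends to $0$, and the multiplier is $e^{\pm2\pi i\theta_2/\theta_1}$. This contradicts Pérez-Marco's theorem. So all trajectories tending to $0$ lie in the axes. $\square$

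### 4.3. Proof of Theorem B

The zeros of $Y$ near $0$ are the characteristic directions near $[v]$. Hence (1) follows from Theorem A and Proposition 4.1. Similarly, (2) follows from Theorem A and Proposition 4.2.

For the map (2) we have $k=1$ and $H_0(1,y)=-(1-y_1)$. Formula (1) gives
$$Y=y_1\Big(i+\frac{y_2}{1-y_1}\Big)\partial_{y_1}+y_2\Big(-i\theta+\frac{y_2}{1-y_1}\Big)\partial_{y_2}.$$
The directors are $-i$ and $i\theta$. If $\theta$ is irrational, there is no parabolic domain tangent to $[1:0:0]$, by part (2).

Let $\theta=q$ be a positive integer, and let $|c|<1$. The curve
$$y_1=\omega(s)\,e^{is},\qquad y_2=c\,\omega(s)\,e^{-iqs}$$
is a trajectory of $Y$ provided that
$$\frac{d\omega}{ds}=\frac{c\,\omega^2e^{-iqs}}{1-\omega e^{is}}. \tag{9}$$
This equation is $2\pi$-periodic in $s$. Its period map $P_c(\omega)$ is holomorphic in $(c,\omega)$ for $\omega$ small, and tangent to the identity in $\omega$. We have $P_0=\mathrm{id}$, and
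$$\frac{\partial P_c}{\partial c}\Big|_{c=0}(\omega)=\int_0^{2\pi}\frac{\omega^2e^{-iqs}}{1-\omega e^{is}}\,ds=2\pi\,\omega^{q+2}.$$
This is not identically zero. Hence, for some $p\ge1$,
$$P_c(\omega)=\omega+b(c)\,\omega^{p+1}+O(\omega^{p+2}),$$
where $b$ is holomorphic and not identically zero.

Let $c$ range over a small disc on whose closure $b\ne0$. The function $\tau=-1/(p\,b(c)\,\omega^p)$ satisfies $\tau\circ P_c=\tau+1+O(|\omega|)$, uniformly in $c$. So for $R$ large, $P_c^n(\omega)\to0$ on the non-empty open set
$$\{(c,\omega):\operatorname{Re}\tau>R\}.$$
Over one period, a small solution of (9) at most doubles in modulus. The corresponding trajectories of $Y$ therefore tend to $0$. Their initial points $(\omega,c\omega)$ fill an open set, so $Y$ has a basin. Theorem A completes the proof. $\square$

### 4.4. Further remarks

**No algebraic criterion.** A semi-algebraic subset of $\mathbb R$ that contains no irrational number is finite. By Theorem B(3), the quadratic parts $H$ on $\mathbb C^3$ for which $[1:0:0]$ is non-degenerate and carries a parabolic domain do not form a semi-algebraic set.

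**Every polynomial vector field occurs.** Let $Y$ be a polynomial vector field on $\mathbb C^{d-1}$ of degree at most $k+1$, with $k\geq1$ and $Y(0)=0$. It is the reduced vector field of
$$H=\Big(-\tfrac1kz_0^{k+1},\ -\tfrac1kz_0^kz'+z_0^{k+1}\,Y(z'/z_0)\Big).$$
For instance, take for $Y$ the linear part of the vector field of §4.3, with $\theta$ an integer. It has no basin. So two germs can have the same non-zero directors while only one of them has a parabolic domain tangent to $[v]$.

**No wandering along non-degenerate directions.** Let $f$ be an automorphism of $\mathbb C^d$, or an endomorphism of $\mathbb P^d$, with a fixed point tangent to the identity. Suppose that a Fatou component contains an open set whose orbits converge to this point tangent to a non-degenerate characteristic direction. By Theorem A, some iterate of the component meets a parabolic domain. That domain lies in an invariant Fatou component. Hence the given component is not wandering.

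**Degenerate directions.** Theorem 3.3 applies at any point of a modification where the lift of $f$ is a Fuchsian corner, including points above degenerate directions. For example, suppose that $\xi$ is a planar saddle-node with an isolated zero. The identity $\xi(u)=-u$ forces its non-zero eigenvalue to be negative. Proposition 4.1 then yields a parabolic domain. Corners with $\sum_j a_jA_j(0)=0$ are not covered by our argument, because (4) fails for them.
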